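\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title[Modular categories of dimension $p^3m$: a short proof]
{A short proof of the classification of modular categories of
dimension $p^3m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
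\subjclass[2020]{Primary 18M20}

\begin{abstract}
  We give a short proof of the Bruillard--Plavnik--Rowell classification
  of modular categories of dimension $p^3m$, for $p$ prime and $m$
  square-free. If such a category is not pointed and $p\nmid m$, its
  adjoint subcategory has exactly $p$ invertible objects, and one count
  modulo $p^2$ forces $p=2$. After a cyclic factor is removed, four
  invertible objects remain. If they form $\Z_2\times\Z_2$ a Semion splits
  off, and if they form $\Z_4$ the fusion rules of $\SO(2\ell)_2$ can be
  read off directly. The hypothesis $p\nmid m$ can be dropped for odd $p$,
  but not for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Modular categories of integer dimension are called weakly integral. They
include the pointed categories, the Ising categories and the quantum group
categories $\SO(M)_2$, and they are closely tied to the finiteness of braid
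group images \cite{NR}. When the dimension is close to being square-free,
these examples account for everything. This was shown for dimension $4m$,
with $m$ odd and square-free, in \cite[Theorem 3.1]{BGNPRW}, and for
dimension $p^3m$ by Bruillard, Plavnik and Rowell \cite{BPR}. The purpose of
this note is to simplify the proof of the latter result.

As in \cite{BPR}, we work over $\mathbb{C}$ and take all dimensions to be
positive, so that they agree with Frobenius--Perron dimensions. A modular
category is \textit{even metaplectic} if it has the fusion rules of some
$\SO(2\ell)_2$, and \textit{$\Z_k$-cyclic} if it has those of $\Rep(\Z_k)$. A
\textit{Semion} category is a $\Z_2$-cyclic modular category. We prove the
following.

\begin{theorem}\label{thm:intro}
  Let $p$ be a prime and $m$ a square-free integer, and let $\mcC$ be a
  modular category of dimension $p^3m$ that is not pointed. Then $p=2$.
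  If $m$ is odd, then moreover either
  \begin{itemize}
    \item[(i)] $\mcC\cong\mcM\boxtimes\mcP$, where $\mcM$ is even
    metaplectic of dimension $8\ell$ and $\mcP$ is $\Z_k$-cyclic with
    $k=m/\ell$ odd, or
    \item[(ii)] $\mcC\cong\mathrm{Sem}\boxtimes\mcD$, where $\mathrm{Sem}$
    is a Semion category and $\mcD$ is modular of dimension $4m$.
  \end{itemize}
\end{theorem}

The theorem that concludes \cite[Section 4]{BPR} is the case $p\nmid m$. The
version in the introduction of the arXiv text omits this hypothesis.
Theorem \ref{thm:intro} includes that version whenever $p$ is odd, and
Remark \ref{rmk:even} shows that the dichotomy can fail when $p=2$ and $m$
is even. The enumeration of even metaplectic categories in
\cite[Section 3]{BPR} is a separate result, which we neither use nor reprove.

The proof in \cite{BPR} first settles the integral case, using the
decomposition of nilpotent braided categories \cite{DGNO2}. It then analyzes
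dimension $8$ separately and reduces to prime categories. It obtains the
fusion rules from a recognition theorem for dihedral fusion rings
\cite[Theorem 4.2]{NR} and the orthogonality of the $S$-matrix. We need none
of these steps, and we do not use the classification in dimension $4m$.
Instead we follow a single invariant, the group $H$ of invertible objects in
the adjoint subcategory. For $p\nmid m$ it has order $p$. A group of the
same order, the cokernel of the degree map on invertible objects, is killed
by $2$. This one observation (Lemma \ref{lem:two}) excludes odd $p$ and
integral categories together, and it also fixes the number of invertible
objects.

Several ingredients come from earlier work. The removal of a cyclic factor
and the parity argument of Lemma \ref{lem:odd} are adapted from the proof of
\cite[Theorem 3.1]{BGNPRW}, which also de-equivariantizes by a boson.
Counting invertible objects in a graded component modulo $p^2$, and finding
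a Semion in $\Z_2\times\Z_2$, both occur in \cite[Section 4]{BPR}. Lemma
\ref{lem:square} is a simple consequence of the ideas behind the dimensional
grading of \cite[Theorem 3.10]{GN}. For odd $p$ and square-free $n$, Dong and
Natale proved that modular categories of dimension $p^en$ are nilpotent, and
pointed when $e=4$ and $p\nmid n$ \cite[Theorem 4.7, Corollary 4.13]{DN}.
Proposition \ref{prop:four}, needed only when $p\mid m$, is a direct proof of
their last statement, and it borrows their observation that a group of odd
order acts trivially on a cyclic metric group. Further results on nearby
dimensions can be found in \cite{BGPR,BD}.

\section{Preliminaries}

Here we fix notation, list the four standard facts on which the proof rests,
and draw a first consequence. Let $\mcC$ be a modular category of integer
dimension. We write $d_X$ for the dimension of an object $X$, and $\theta_X$
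for its twist when $X$ is simple. Let $G=G(\mcC)$ be the abelian group of
isomorphism classes of invertible objects and $\widehat G$ its character
group. We abbreviate $g\otimes X$ to $gX$ and put
$\Stab(X)=\{g\in G: gX\cong X\}$.

For $g\in G$ and $X$ simple, the double braiding on $g\otimes X$ is a scalar
$\beta(g,X)$, and
\begin{equation}\label{eq:twist}
  \theta_{gX}=\beta(g,X)\,\theta_g\,\theta_X .
\end{equation}
On $G\times G$ the function $\beta$ is a symmetric bicharacter with
$\beta(g,g)=\theta_g^2$. The \textit{degree} of $X$ is the character
$\deg X=\beta(-,X)\in\widehat G$.

\begin{itemize}
  \item[(F1)] The degree defines a faithful $\widehat G$-grading of $\mcC$.
  Its trivial component is the adjoint subcategory $\mcC_{\ad}$, generated
  by the objects $X\otimes X^*$ with $X$ simple \cite[Section 6]{GN}. Every
  component has dimension $\dim\mcC/|G|$ \cite[Proposition 8.20]{ENO}.

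  \item[(F2)] Objects of $\mcC_{\ad}$ have integer dimension, and the
  dimension of a fusion subcategory of $\mcC_{\ad}$ divides
  $\dim\mcC_{\ad}$ \cite[Propositions 8.27 and 8.15]{ENO}. For $X\in\mcC$
  simple, the integer $d_X^2$ divides $\dim\mcC$ \cite[Lemma 1.2]{EG}.

  \item[(F3)] If $\beta$ is non-degenerate on a subgroup $K\subset G$, then
  the subcategory $\langle K\rangle$ is modular, and $\mcC$ is the Deligne
  product of $\langle K\rangle$ and another modular category
  \cite[Theorem 4.2]{M2}.
\end{itemize}

Our main object is the group
\[
  H=H(\mcC)=\ker\bigl(\deg\colon G\to\widehat G\bigr).
\]
It is the radical of $\beta$ on $G$, and by (F1) it is also the group of
invertible objects of $\mcC_{\ad}$. The subcategory $\langle H\rangle$ is the
M\"uger center of $\mcC_{\ad}$ \cite[Section 6]{GN}. The last fact is the
modularization theorem; see \cite{Br,M1}, \cite[Section 4]{DGNO1} and
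\cite[Section 2]{BN}.

\begin{itemize}
  \item[(F4)] Suppose that $\theta_h=1$ for all $h\in H$. Then $\mcC_{\ad}$
  is the equivariantization of a modular category $\mcD$ of dimension
  $\dim\mcC_{\ad}/|H|$ under a braided action of $\widehat H$. The forgetful
  tensor functor $F\colon\mcC_{\ad}\to\mcD$ preserves dimensions, sends each
  $h\in H$ to $\one$, and satisfies
  \[
    \Hom(FX,FY)\cong\bigoplus_{h\in H}\Hom(X,hY).
  \]
  Each simple object of $\mcD$ occurs in some $FX$, and for $X$ simple the
  simple summands of $FX$ form one $\widehat H$-orbit.
\end{itemize}

\begin{lemma}\label{lem:basic}
  Let $\dim\mcC=p^en$, with $p$ prime, $e\geq0$, and $n$ square-free and
  prime to $p$. Let $X$ be a simple object.
  \begin{itemize}
    \item[(a)] If $d_X$ is an integer, then it is a power of $p$.
    \item[(b)] $\Stab(X)\subset H$, and $d_X^2\equiv|\Stab(X)|\pmod p$.
    \item[(c)] $|H|^2$ divides $p^e$. If $H$ is trivial, then $\mcC$ is
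    pointed.
  \end{itemize}
\end{lemma}
\begin{proof}
  Part (a) holds because $d_X^2\mid p^en$. The invertible summands of
  $X\otimes X^*\in\mcC_{\ad}$ are the elements of $\Stab(X)$, each occurring
  once. The other simple summands have dimension divisible by $p$, by (F2)
  and (a). This gives (b).

  The order of $H$ divides both $|G|$ and $\dim\mcC_{\ad}$, whose product is
  $p^en$. Hence $|H|^2\mid p^e$. If $H$ is trivial, then (a) and (b) show
  that every simple object of $\mcC_{\ad}$ is invertible, and so is
  isomorphic to $\one$. Then $X\otimes X^*\cong\one$ for every simple $X$.
\end{proof}

\section{Even metaplectic categories of dimension $8\ell$, with $\ell$ odd
and square-free}

We show that in these dimensions the even metaplectic fusion rules follow
from the group of invertible objects alone. In this section $\ell$ is odd and
square-free, and $\mcC$ is a modular category of dimension $8\ell$ with
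$G=\langle g\rangle\cong\Z_4$. We put $h=g^2$, identify $\widehat G$ with
$\Z_4$, and write $\mcC_0,\dots,\mcC_3$ for the graded components. Each has
dimension $2\ell$.

\begin{lemma}\label{lem:boson}
  We have $H=\{\one,h\}$, $\theta_h=1$, and $\mcC_{j+2}=g\,\mcC_j$.
\end{lemma}
\begin{proof}
  Since $|G|\neq8\ell$, the category is not pointed, so $|H|=2$ by Lemma
  \ref{lem:basic}(c). Thus $\deg g$ has order $2$. This gives the last
  assertion and $\beta(g,g)=-1$. By \eqref{eq:twist},
  $\theta_h=\beta(g,g)\theta_g^2=\beta(g,g)^2=1$.
\end{proof}

A non-invertible simple object of $\mcC_0$ has dimension $2$ by (F2), and it
is fixed by $h$ by Lemma \ref{lem:basic}(b).

\begin{lemma}\label{lem:even}
  The non-invertible simple objects of $\mcC_0$ can be labeled $X_a=X_{-a}$,
  one for each pair $\pm a$ of non-zero elements of $\Z_\ell$, in such a way
  that, with $X_0=\one\oplus h$,
  \begin{equation}\label{eq:XX}
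    X_a\otimes X_b\cong X_{a+b}\oplus X_{a-b}\qquad(a,b\in\Z_\ell).
  \end{equation}
\end{lemma}
\begin{proof}
  Apply (F4). The category $\mcD$ has dimension $\ell$, and the generator of
  $\widehat H$ induces an involution $\sigma$ of its simple objects. If
  $X\in\mcC_0$ is simple of dimension $2$, then $\End(FX)$ is
  two-dimensional. So $FX$ is a sum of two distinct invertible objects, and
  $\sigma$ interchanges them. By the formula for $\Hom(FX,FY)$, these pairs
  are disjoint from each other and from $\one$.

  Hence $\mcD$ is pointed, and $\sigma$ fixes only $\one$. The simple
  objects of $\mcD$ form an abelian group of square-free order $\ell$, so we
  may write them as $[a]$ with $a\in\Z_\ell$. Since $a+\sigma(a)$ is fixed
  by $\sigma$, we get $\sigma(a)=-a$. Label the objects so that
  $FX_a\cong[a]\oplus[-a]$; this formula also holds for $X_0$.

  The two sides of \eqref{eq:XX} have the same image under $F$, and both are
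  fixed by $h$. An object of $\mcC_0$ fixed by $h$ is a direct sum of
  objects $X_c$, and is therefore determined by its image under $F$.
\end{proof}

\begin{lemma}\label{lem:odd}
  The component $\mcC_1$ has exactly two simple objects, $V$ and $hV$. They
  have dimension $\sqrt\ell$, and
  \begin{equation}\label{eq:XV}
    X_a\otimes V\cong V\oplus hV,\qquad
    V\otimes V^*\cong\one\oplus\bigoplus_{a=1}^{(\ell-1)/2}X_a .
  \end{equation}
\end{lemma}
\begin{proof}
  Let $V\in\mcC_1$ be simple. Then $\beta(h,V)=-1$, so
  $\theta_{hV}=-\theta_V$ by \eqref{eq:twist}, and $hV\not\cong V$. By Lemma
  \ref{lem:basic}(b), $d_V^2$ is odd. If $W\in\mcC_1$ is also simple, then
  the dimension $d_Wd_V$ of $W\otimes V^*\in\mcC_0$ is an integer with odd
  square. So $W\otimes V^*$ contains $\one$ or $h$, that is, $W$ is $V$ or
  $hV$. Thus $2d_V^2=2\ell$.

  The object $X_a\otimes V\in\mcC_1$ has dimension $2d_V$ and is fixed by
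  $h$, so it is $V\oplus hV$. The second formula follows by Frobenius
  reciprocity.
\end{proof}

\begin{prop}\label{prop:meta}
  A modular category of dimension $8\ell$, with $\ell$ odd and square-free,
  whose invertible objects form $\Z_4$, is even metaplectic.
\end{prop}
\begin{proof}
  By the three lemmas, the simple objects are $g^j$ and $g^jV$ for
  $j\in\Z_4$, together with $X_a$ and $gX_a$ for $1\leq a\leq(\ell-1)/2$. In
  particular $\ell>1$, since $V\notin G$. The dual $V^*\in\mcC_3$ is $gV$ or
  $g^{-1}V$. After replacing $g$ by $g^{-1}$ if necessary, we have
  $V^*\cong g^{-1}V$, and so $V\otimes V\cong g(V\otimes V^*)$. Together
  with $g^2X_a\cong X_a$, \eqref{eq:XX} and \eqref{eq:XV}, this determines
  every product of simple objects.

  The fusion ring therefore depends only on $\ell$. The category
  $\SO(2\ell)_2$ has dimension $8\ell$ and, as $\ell$ is odd, its invertible
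  objects form $\Z_4$ \cite[Section 3.2]{NR}. So it has this same fusion
  ring.
\end{proof}

\section{Modular categories of dimension $p^3m$, with $m$ square-free}

We first remove the invertible objects of order prime to $p$, and then show
that $|H|=p$ is possible only for $p=2$. For $p\nmid m$ this reduces the
theorem to Proposition \ref{prop:meta}. In the next three lemmas $\mcC$ is a
modular category of dimension $p^en$, as in Lemma \ref{lem:basic}.

\begin{lemma}\label{lem:split}
  We have $\mcC\cong\mcM\boxtimes\mcP$, where $\mcP$ is $\Z_k$-cyclic with
  $k\mid n$, and $\mcM$ is a modular category such that $G(\mcM)$ is a
  $p$-group.
\end{lemma}
\begin{proof}
  Write $G=G_p\times K$, with $G_p$ the Sylow $p$-subgroup. The order $k$ of
  $K$ divides $n$, so $K$ is cyclic. The two factors have coprime orders, so
  they are orthogonal for $\beta$. Hence the radical of $\beta$ on $K$ lies
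  in the $p$-group $H$, and is trivial. Now apply (F3).
\end{proof}

\begin{lemma}\label{lem:square}
  If $W$ is simple and $\deg W$ is a square in $\widehat G$, then $d_W$ is
  an integer.
\end{lemma}
\begin{proof}
  Choose a simple $V$ with $(\deg V)^2=\deg W$. Then
  $W\otimes V^*\otimes V^*$ lies in $\mcC_{\ad}$, so $d_Wd_V^2$ is an
  integer. Thus $d_W$ is rational, and its square is an integer.
\end{proof}

\begin{lemma}\label{lem:two}
  If $|H|=p$, then $p=2$ and $\dim\mcC_{\ad}\equiv2\pmod4$.
\end{lemma}
\begin{proof}
  By Lemma \ref{lem:basic}(a), $\dim\mcC_{\ad}\equiv|H|=p\pmod{p^2}$. So no
  graded component has dimension divisible by $p^2$. Let
  $\chi\in\widehat G$. By Lemmas \ref{lem:square} and \ref{lem:basic}(a),
  each non-invertible simple object of degree $\chi^2$ contributes a
  multiple of $p^2$ to the dimension of its component. That component must
  therefore contain an invertible object, which means that
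  $\chi^2\in\deg(G)$. Hence $\widehat G/\deg(G)$ is killed by $2$. Its order
  is $|H|=p$.
\end{proof}

The next result is due to Dong and Natale \cite[Corollary 4.13]{DN}. It is
used only for $p\mid m$, and we include a proof to keep that case
self-contained.

\begin{prop}\label{prop:four}
  Let $p$ be an odd prime, and let $n$ be square-free and prime to $p$. Every
  modular category $\mcC$ of dimension $p^4n$ is pointed.
\end{prop}
\begin{proof}
  Suppose not. By Lemma \ref{lem:split} we may assume that $G$ is a
  $p$-group. Lemmas \ref{lem:basic}(c) and \ref{lem:two} give $|H|=p^2$.
  As $|H|$ divides both $|G|$ and $\dim\mcC_{\ad}$, we get $G=H$ and
  $\dim\mcC_{\ad}=p^2n$. On $H$ the twist is a homomorphism by
  \eqref{eq:twist}, and $\theta_h^2=\beta(h,h)=1$. Since $|H|$ is odd, the
  twist is trivial on $H$, and (F4) applies.

  The category $\mcD$ has dimension $n$, so it is $\Z_n$-cyclic by Lemma
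  \ref{lem:basic}(c) with $e=0$. An element of $\widehat H$ acts on $\Z_n$
  as multiplication by a unit $u$, and $u^2=1$ because it preserves a
  non-degenerate bicharacter. As $|\widehat H|$ is odd, it fixes every
  simple object of $\mcD$. The obstruction to making such an object
  equivariant is a class in $\mathrm{H}^2(\widehat H,\mathbb{C}^\times)$,
  and it is multiplicative under tensor products. This cohomology group is a
  $p$-group and $p\nmid n$, so all the obstructions vanish. Thus every
  simple object of $\mcD$ is the image of an invertible object of
  $\mcC_{\ad}$, and so is trivial. Hence $n=1$ and
  $\mcC_{\ad}=\langle H\rangle$.

  Now let $V$ be simple of non-trivial degree. It is not invertible, because
  $G=H$. Every element of $\widehat G$ is a square, so $p\mid d_V$ by Lemmas
  \ref{lem:square} and \ref{lem:basic}(a). Since
  $V\otimes V^*\in\langle H\rangle$, we have $d_V^2=|\Stab(V)|$, and so
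  $\Stab(V)=H=G$. Then \eqref{eq:twist} shows that $\deg V$ is trivial, a
  contradiction.
\end{proof}

\begin{theorem}[Theorem \ref{thm:intro}]
  Let $\mcC$ be a non-pointed modular category of dimension $p^3m$, with $p$
  prime and $m$ square-free. Then $p=2$. If $m$ is odd, then $\mcC$ has one
  of the forms \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:intro}.
\end{theorem}
\begin{proof}
  If $p\mid m$, then $p=2$ by Proposition \ref{prop:four}, and nothing more
  is claimed. So let $p\nmid m$, and write $\mcC\cong\mcM\boxtimes\mcP$ as
  in Lemma \ref{lem:split}. Then $\mcM$ is non-pointed of dimension
  $p^3\ell$, where $\ell=m/k$. Lemma \ref{lem:basic}(c) gives
  $|H(\mcM)|=p$. By Lemma \ref{lem:two}, $p=2$ and
  $\dim\mcM_{\ad}\equiv2\pmod4$. The $2$-group $G(\mcM)$ has order
  $8\ell/\dim\mcM_{\ad}$, which must therefore be $4$.

  If $G(\mcM)$ is cyclic, Proposition \ref{prop:meta} gives (i). Otherwise
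  $G(\mcM)=H(\mcM)\times\langle f\rangle$ with $f$ of order $2$. Since $f$
  pairs trivially with $H(\mcM)$ and is not in the radical, we have
  $\beta(f,f)=-1$. So $\langle f\rangle$ is a Semion category, and (F3)
  applied to $\mcC$ gives (ii).
\end{proof}

\begin{rmk}\label{rmk:even}
  The dichotomy requires $m$ to be odd. Let $\mcC$ be the Deligne product of
  an Ising category and the Drinfeld center of $\Rep(\Z_2)$. It is
  non-pointed, of dimension $2^3\cdot2$ and rank $12$. Its invertible objects
  have twists $\pm1$, while a Semion has twist $\pm i$, so (ii) fails. In
  (i) we would have $k=1$, and $\mcC$ would have the fusion rules of
  $\SO(4)_2=\SU(2)_2\boxtimes\SU(2)_2$, which has rank $9$.
\end{rmk}

\end{document}
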